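# Impossible inference without a dominating measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertanha and Moreira prove impossibility theorems for tests and confidence sets in dominated models, building on the Le Cam–Kraft theorem. The known extension of that theorem to general undominated models uses finitely additive measures. We determine when ordinary priors suffice. The Le Cam–Kraft formula holds with countably additive priors for all analytic hypotheses if and only if a medial limit exists, so it is independent of ZFC. For Borel tests the formula holds when one hypothesis is dominated, and otherwise it can fail at every sample size. We also show that a Borel minimax test need not exist, even for weakly compact convex hypotheses, confirming a suspicion of Larsson, Ramdas and Ruf. Finally, we give necessary and sufficient conditions for both of Bertanha and Moreira's types of impossibility, including the exact highest level of an almost surely bounded confidence set.

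## 1. Introduction

### 1.1 Setting

Let $X$ be a Polish space, and let $\Pr(X)$ be its Borel probability measures with the weak topology. Write $Pf=\int f\,dP$ and $\mathbb N=\{1,2,\dots\}$.

A *hypothesis* is a nonempty subset of $\Pr(X)$. It is *dominated* if its members are absolutely continuous with respect to one $\sigma$-finite measure. It is *analytic* if it is a continuous image of $\mathbb N^{\mathbb N}$. Every Borel hypothesis is analytic. So is every family $\{P_\theta\}$ indexed measurably by a standard Borel space.

Let $\operatorname{co}\mathcal P$ be the convex hull of $\mathcal P$. Let $\operatorname{mix}\mathcal P$ be the set of mixtures $\int P\,\pi(dP)$, where $\pi$ is a countably additive prior carried by a Borel subset of $\mathcal P$.

A *test* is a universally measurable function $\phi:X\to[0,1]$, meaning that it is measurable for the completion of every Borel probability. We say *Borel test* when we require Borel measurability. For a null $\mathcal P$ and an alternative $\mathcal Q$, put
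$$
\operatorname{gap}(\phi)=\inf_{Q\in\mathcal Q}Q\phi-\sup_{P\in\mathcal P}P\phi,
\qquad
D(\mathcal P,\mathcal Q)=\inf_{M\in\operatorname{mix}\mathcal P,\ N\in\operatorname{mix}\mathcal Q}d_{TV}(M,N).
$$
A test is *nontrivial* if its gap is positive.

Given $M\in\operatorname{mix}\mathcal P$, every test lies between two Borel tests with the same $M$-integral. Hence
$$
\inf_{\mathcal P}P\phi\le M\phi\le\sup_{\mathcal P}P\phi. \tag{1}
$$
In particular, $\operatorname{gap}(\phi)\le D(\mathcal P,\mathcal Q)$ always holds.

Write $\beta_\alpha(M,N)=\max\{N\phi:M\phi\le\alpha\}$ for the Neyman–Pearson power. For $t>0$, the total mass of the measure $M\wedge tN$ satisfies
$$
\|M\wedge tN\|=\min_\phi\{M\phi+tN(1-\phi)\},\qquad \|M\wedge N\|=1-d_{TV}(M,N). \tag{2}
$$

### 1.2 Previous results

The Le Cam–Kraft theorem [11] says that if both hypotheses are dominated, the largest gap is $d_{TV}(\operatorname{co}\mathcal P,\operatorname{co}\mathcal Q)$. Working in dominated models, Bertanha and Moreira [3] prove three results that unify and extend [1, 5, 7, 18].

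* Every test has power at most its size (*impossibility of type A*) if and only if each alternative is a total variation limit of elements of $\operatorname{co}\mathcal P$ (their Corollary 1).
* Weak limits suffice for the same conclusion about almost surely continuous tests (their Theorem 2).
* For an unbounded parameter, almost surely bounded confidence sets have level zero (*impossibility of type B*) if the convex hulls of the parameter's level sets have a common weak limit point. This requires boundary conditions on the confidence set (their Theorem 3; see also [17]).

The most general result without domination is due to Larsson, Ramdas and Ruf [13]. They show that the supremum of the gap is the distance between the weak-$*$ closed convex hulls of the hypotheses in the space of *finitely additive* measures. They obtain a countably additive formula when both hypotheses are convex and weakly compact. They suspect, but do not prove, that the supremum need not be attained. Countably additive formulas are also known for 2-alternating capacities [8] and for models that split into dominated pieces [10, 14].

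### 1.3 New results

A *mean* is a positive linear functional $m$ on $\ell^\infty$ that vanishes on $c_0$ and has $m(\mathbf 1)=1$. It lies between $\liminf$ and $\limsup$. A *medial limit* is a mean $L$ that is universally measurable on $[0,1]^{\mathbb N}$ and satisfies
$$
\int L(y)\,\mu(dy)=L\Big(\Big(\int y_k\,\mu(dy)\Big)_{k}\Big)\qquad\text{for all }\mu\in\Pr([0,1]^{\mathbb N}).
$$
Mokobodzki and Christensen showed that medial limits exist under the continuum hypothesis (see [15]). Larson [12] showed that, if ZFC is consistent, then so is the nonexistence of a universally measurable finitely additive probability on $\mathbb N$ that vanishes on singletons. In that case there is no medial limit.

One testing problem plays a central role. Let $X_0=\{0,1\}^{\mathbb N}$, with coordinates $x_k$. For $0<\varepsilon<1/2$ put
$$
\mathcal P_\varepsilon=\{P:\ Px_k\le\varepsilon\text{ for all large }k\},\qquad
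\mathcal Q_\varepsilon=\{Q:\ Qx_k\ge1-\varepsilon\text{ for all }k\}.
$$
Both sets are convex. The first is $\sigma$-compact and the second is compact. They contain, respectively,
$$
P_0=(1-\varepsilon)\delta_{\mathbf 0}+\varepsilon\delta_{\mathbf 1},\qquad Q_0=\varepsilon\delta_{\mathbf 0}+(1-\varepsilon)\delta_{\mathbf 1},
$$
which are at distance $1-2\varepsilon$. By Fatou's lemma, $\limsup_k Mx_k\le\varepsilon$ for all $M\in\operatorname{mix}\mathcal P_\varepsilon$. Therefore $D(\mathcal P_\varepsilon,\mathcal Q_\varepsilon)=1-2\varepsilon$.

**Theorem 1 (main theorem).** *The following are equivalent.*

1. *A medial limit exists.*
2. *For all analytic hypotheses on every Polish space, $\max_\phi\operatorname{gap}(\phi)=D(\mathcal P,\mathcal Q)$.*
3. *Any two weakly closed convex hypotheses on $\mathbb R$ at positive total variation distance admit a nontrivial test.*
4. *For any two weakly compact convex hypotheses on $[0,1]$, some test maximizes the gap.*
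5. *For some $\varepsilon\in(0,1/2)$ there is a nontrivial test of $\mathcal P_\varepsilon$ against $\mathcal Q_\varepsilon$.*

*In particular, if ZFC is consistent, each statement is independent of ZFC.*

There is thus no intermediate case. Either ordinary priors give the exact value of every analytic testing problem, or there are problems with $D$ arbitrarily close to $1$ and no nontrivial test.

Bertanha and Moreira [3, §3] propose to make hypotheses robust by taking weak closures and then to examine their total variation distance. Statement 3 is Kraft's criterion for such closed hypotheses.

The class of tests in statement 5 cannot be enlarged. Indeed, $\mathcal P_\varepsilon$ contains $(1-\varepsilon)\delta_{\mathbf 0}+\varepsilon\mu$ for every $\mu$. So a function that is measurable for the completion of every null law is universally measurable.

The remaining results use no axioms beyond ZFC.

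**Theorem 2 (Borel tests).**

(a) *If one hypothesis is dominated and the other is analytic or dominated, some Borel test has gap $D(\mathcal P,\mathcal Q)$.*

(b) *For every $n$, there is no nontrivial Borel test of $\{P^{\otimes n}:P\in\mathcal P_\varepsilon\}$ against $\{Q^{\otimes n}:Q\in\mathcal Q_\varepsilon\}$. Yet these hypotheses have $D\ge1-2e^{-2n(1/2-\varepsilon)^2}$.*

(c) *There are weakly closed convex hypotheses on $\mathbb R$, at total variation distance arbitrarily close to $1$, with no nontrivial Borel test.*

(d) *There are weakly compact convex hypotheses on $[0,1]$ for which the supremum of the gap over Borel tests is not attained.*

Parts (b) and (c) show that compactness in the countably additive theorem of [13] cannot be weakened to $\sigma$-compactness or to closedness. Part (d) confirms the suspicion stated there.

**Theorem 3 (type A).** *Let $Q\in\Pr(X)$.*

(a) *If $\mathcal P$ is analytic or dominated, then*
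$$\max_\phi\Big(Q\phi-\sup_{\mathcal P}P\phi\Big)=d_{TV}(Q,\operatorname{mix}\mathcal P).$$
*The largest power against $Q$ at level $\alpha$ is $\inf_{M\in\operatorname{mix}\mathcal P}\beta_\alpha(M,Q)$. Borel tests attain both maxima.*

(b) *Let $\mathcal P$ be arbitrary, let $\bar X$ be a metrizable compactification of $X$, and let $\mathcal C$ be the closure of $\operatorname{co}\mathcal P$ in $\Pr(\bar X)$. The supremum of $Q\phi-\sup_{\mathcal P}P\phi$ over $Q$-a.s. continuous tests equals the supremum over continuous tests, and both equal $d_{TV}(Q,\mathcal C)$. This is zero if and only if $Q$ is a weak limit of elements of $\operatorname{co}\mathcal P$.*

By (a), for an analytic null and any set of alternatives, type A impossibility holds exactly when each alternative is a total variation limit of null mixtures. This removes domination from [3, Corollary 1]. By (b), the sufficient condition in [3, Theorem 2] is also necessary.

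For confidence sets, let $\mathcal M\subseteq\Pr(X)$ be a model and let $\tau:\mathcal M\to\mathbb R$ be an unbounded parameter. Assume either that $\mathcal M$ is dominated, or that $\mathcal M$ is analytic and $\tau$ is Borel. Put $\mathcal M_k=\{P\in\mathcal M:|\tau(P)|>k\}$.

A confidence set $C\subseteq\mathbb R$ may depend on the data $Z$ and on an independent uniform variable $U$. We require the events $\{v\in C\}$ and the radius $R=\sup_{v\in C}|v|$ to be Borel in $(Z,U)$, with $R=0$ if $C$ is empty. The set has *level* $1-\alpha$ if it covers $\tau(P)$ with probability at least $1-\alpha$ under each $P\in\mathcal M$.

**Theorem 4 (type B).** *Let $\lambda\in\Pr(X)$ and $0<\alpha<1$. Among confidence sets of level $1-\alpha$, the largest probability of being bounded when $Z\sim\lambda$ is attained and equals*
$$
\lim_{k\to\infty}\ \inf_{M\in\operatorname{mix}\mathcal M_k}\beta_\alpha(M,\lambda).
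$$
*A $\lambda$-a.s. bounded confidence set of level $1-\alpha$ exists if and only if*
$$
\alpha\ \ge\ \kappa(\lambda):=\lim_{t\to\infty}\ \lim_{k\to\infty}\ \sup_{M\in\operatorname{mix}\mathcal M_k}\|M\wedge t\lambda\|.
$$

In the dominated setting of [3], choose $\lambda$ with the same null sets as the model (Halmos–Savage). Then type B impossibility holds if and only if $\kappa(\lambda)=1$. Section 6 shows that this can happen without any limit point, and that $\kappa$ can take any value in $(0,1)$.

### 1.4 Credit for methods

The argument of Section 2 combines Choquet's capacitability construction with limits of convex combinations. This method is due to Mokobodzki, who used it to separate mutually singular measure-convex families (see [19]). Section 2 is a quantitative form of his argument. I claim no originality for the method, or for its single-alternative case, Theorem 3(a). Theorem 3(b) is a short minimax argument, included to complete the comparison with [3].

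Section 4 adapts Blackwell's category argument [4], which shows that no Borel function identifies limits in probability. Lemma 7 is in the spirit of Talagrand's decomposition of finitely additive measures into measurable and purely nonmeasurable parts [6, §464].

Medial limits have served as a *sufficient* assumption for duality in undominated models, for example in [2, 16]. The main new point here is that they are *necessary* for the testing theorem. To my knowledge, this converse, Theorem 2(b)–(d) and Theorem 4 are new.

## 2. Duality with ordinary priors

We use Ky Fan's minimax theorem in the following form. Let $A$ be a compact convex subset of a Hausdorff topological vector space, and let $B$ be convex. If $F:A\times B\to\mathbb R$ is affine in each variable and continuous in the first, then $\max_A\inf_BF=\inf_B\max_AF$.

**Proposition 5.** *Let each of $\mathcal P,\mathcal Q$ be analytic or dominated. Assume one of the following:*

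* **(M)** *a medial limit exists, and $\mathcal T$ is the set of all tests;*
* **(D)** *$\mathcal Q$ is dominated, and $\mathcal T$ is the set of Borel tests.*

*Let $M$ and $N$ range over $\operatorname{mix}\mathcal P$ and $\operatorname{mix}\mathcal Q$. Then, for $t>0$ and $\alpha\in[0,1]$,*
$$
\min_{\phi\in\mathcal T}\Big\{\sup_{\mathcal P}P\phi+t\sup_{\mathcal Q}Q(1-\phi)\Big\}=\sup_{M,N}\|M\wedge tN\|, \tag{3}
$$
$$
\max\Big\{\inf_{\mathcal Q}Q\phi:\ \phi\in\mathcal T,\ \sup_{\mathcal P}P\phi\le\alpha\Big\}=\inf_{M,N}\beta_\alpha(M,N). \tag{4}
$$

**Proof.** *Step 1: limits of tests.* We claim that for each sequence $\phi_j\in\mathcal T$ there is $\phi\in\mathcal T$ with
$$
P\phi\le\limsup_jP\phi_j\quad(P\in\mathcal P),\qquad Q\phi\ge\liminf_jQ\phi_j\quad(Q\in\mathcal Q). \tag{5}
$$

Under (M), put $\phi(x)=L((\phi_j(x))_j)$ for a medial limit $L$. For any $P\in\Pr(X)$, the map $(\phi_j)_j$ agrees $P$-a.e. with a Borel map into $[0,1]^{\mathbb N}$. Apply the definition of a medial limit to the image of $P$ under that map. It shows that $\phi$ is $P$-measurable and $P\phi=L((P\phi_j)_j)$. This gives (5).

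Under (D), let the probability $\lambda$ dominate $\mathcal Q$. By weak compactness in $L^2(\lambda)$ and Mazur's lemma, there are $g_j\in\operatorname{co}\{\phi_i:i\ge j\}$ that converge $\lambda$-a.e. Define $\phi=\liminf_jg_j$ at every point. Fatou's lemma gives the first inequality in (5), and bounded convergence gives the second.

*Step 2: increasing unions.* For nonempty $\mathcal A\subseteq\mathcal P$ and $\mathcal B\subseteq\mathcal Q$, put
$$
r(\mathcal A,\mathcal B)=\inf_{\phi\in\mathcal T}\Big\{\sup_{\mathcal A}P\phi+t\sup_{\mathcal B}Q(1-\phi)\Big\}.
$$
Suppose $\mathcal A_j\uparrow\mathcal A$ and $\mathcal B_j\uparrow\mathcal B$. Choose $\phi_j$ within $1/j$ of optimal for $(\mathcal A_j,\mathcal B_j)$. Along a subsequence, its two suprema converge to numbers $a,b$ with $a+tb=\lim_jr(\mathcal A_j,\mathcal B_j)$.

Step 1, applied to this subsequence, gives $\phi$ with $P\phi\le a$ on $\mathcal A$ and $Q(1-\phi)\le b$ on $\mathcal B$. Since $r$ is monotone,
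$$
r(\mathcal A_j,\mathcal B_j)\uparrow r(\mathcal A,\mathcal B). \tag{6}
$$
Taking constant sequences of sets shows that the infimum defining $r$ is attained.

*Step 3: reduction to compact sets.* The inequality "$\ge$" in (3) follows from (1) and (2). For the reverse inequality we may assume that both hypotheses are analytic. Indeed, a dominated hypothesis has a countable subset that is dense in total variation. Passing to that subset preserves the left side of (3) and cannot increase the right side.

Let $p,q$ be continuous maps of $\mathbb N^{\mathbb N}$ onto $\mathcal P,\mathcal Q$. Fix $c<r(\mathcal P,\mathcal Q)$. By (6), we can choose $n_1,n_2,\dots$ successively so that the sets
$$
S_k=\{\sigma:\sigma_i\le n_i\text{ for }i\le k\}
$$
satisfy $r(p(S_k),q(S_k))>c$ for all $k$.

The set $K=\bigcap_kS_k$ is compact. By diagonalization, any sequence $\sigma^k\in S_k$ has a subsequence converging to a point of $K$. Hence $\sup_{S_k}h\downarrow\max_Kh$ for every bounded continuous $h$. It follows that every continuous test $\phi$ satisfies
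$$
\max_{\sigma\in K}p(\sigma)\phi+t\max_{\sigma\in K}q(\sigma)(1-\phi)\ge c .
$$

Apply the minimax theorem on $\Pr(K)\times\Pr(K)$ against the set of continuous tests. It gives priors $\pi,\rho$ such that $M=\int p\,d\pi$ and $N=\int q\,d\rho$ satisfy $M\phi+tN(1-\phi)\ge c$ for every continuous test. Continuous tests are dense among all tests in $L^1(M+N)$, so $\|M\wedge tN\|\ge c$. This proves (3).

*Step 4: fixed level.* Let $\beta$ be the right side of (4). The inequality "$\le$" follows from (1).

Let $E\subseteq[0,\infty)^2$ consist of the pairs $(a,b)$ for which some $\phi\in\mathcal T$ has $\sup_{\mathcal P}P\phi\le a$ and $\sup_{\mathcal Q}Q(1-\phi)\le b$. This set is convex and upward closed. It is closed by Step 1.

Suppose $(\alpha,1-\beta)\notin E$. Strict separation gives $s,t\ge0$ with
$$
s\alpha+t(1-\beta)<\inf_{(a,b)\in E}(sa+tb).
$$
A small increase in $s$ and $t$ preserves this inequality, so we may normalize to $s=1$ and $t>0$. By (3), some pair $M,N$ has $\|M\wedge tN\|>\alpha+t(1-\beta)$. Inserting the level-$\alpha$ Neyman–Pearson test of $M$ against $N$ into (2) gives a contradiction. So $(\alpha,1-\beta)\in E$, which proves (4). ∎

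## 3. A nontrivial test produces a medial limit

We first extract a mean from a test. We then show that any mean either yields a medial limit or is defeated by some law in $\mathcal Q_\varepsilon$. Regard $X_0$ as a subset of $\ell^\infty$.

**Lemma 6.** *Let $\phi$ be a test on $X_0$, and let $a=\sup_{\mathcal P_\varepsilon}P\phi$. There is a mean $m$ such that $m(x)\ge\varepsilon$ whenever $\phi(x)>a$.*

**Proof.** Let $S=\{\phi>a\}$. If $S$ is empty, any mean will do. Otherwise consider the norm-open convex set
$$
O=\{y\in\ell^\infty:\limsup_ky_k<\varepsilon\}.
$$
Suppose a finite convex combination $\sum w_ix^i$ of points of $S$ lay in $O$. Then $P=\sum w_i\delta_{x^i}$ would lie in $\mathcal P_\varepsilon$ and have $P\phi>a$, which is impossible. So $O$ is disjoint from $\operatorname{co}S$.

By Hahn–Banach there is a nonzero bounded linear functional $m$ with $\sup_Om\le\inf_Sm<\infty$. The set $O$ contains $c_0$ and all nonpositive sequences. Hence $m$ vanishes on $c_0$ and is positive, and we may normalize it so that $m(\mathbf 1)=1$. Since $O$ contains all constant sequences below $\varepsilon$, we get $\inf_Sm\ge\varepsilon$. ∎

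The mean $m$ need not be measurable, so we need a way to integrate nonmeasurable functions. Let $\mu$ be a Borel probability on a Polish space $\Omega$. An *extension* of $\mu$ is a positive linear functional $\mathsf E$ on all bounded real functions on $\Omega$ that agrees with $\int\cdot\,d\mu$ on Borel functions. We use two facts.

**(E1)** *Extensions exist. If $\mathsf EF=c$ for every extension, then $F$ is $\mu$-measurable with integral $c$.*

To see this, note that the upper integral is sublinear and that every linear functional below it is an extension. By Hahn–Banach, one such functional attains the upper integral of $F$, and another attains that of $-F$. So the upper and lower integrals of $F$ both equal $c$.

**(E2)** *If $\mathsf E_i$ extends $\mu_i$ for $i=1,2$, then*
$$F\mapsto\mathsf E_1\big[\omega_1\mapsto\mathsf E_2F(\omega_1,\cdot)\big]$$
*extends $\mu_1\otimes\mu_2$.*

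This is Fubini's theorem for Borel $F$. We never interchange the order for other $F$.

**Lemma 7.** *Suppose no medial limit exists. For every mean $m$ and every $\eta>0$ there is $Q\in\Pr(X_0)$ such that*

* *$Qx_k\ge1-\eta$ for all $k$;*
* *$Qg\le\eta$ for every bounded Borel function $g$ with $g\le m$ on $X_0$.*

**Proof.** Identify $\ell^\infty$ with $C(\beta\mathbb N)$, writing $\hat y$ for the continuous extension of $y$. The mean $m$ is integration against a Radon probability $\hat m$ on $\beta\mathbb N$. Let $H$ be the real Hilbert space $L^2(\hat m)$.

*Step 1: defects.* Consider a Polish probability space $(\Omega,\mu)$, an extension $\mathsf E$ of $\mu$, and a Borel map $\xi:\Omega\to[-B,B]^{\mathbb N}$, for some finite $B$, such that
$$
\int\xi_k\,d\mu=0\quad\text{for every }k.
$$
By the Riesz representation theorem there is a unique $\Delta\in H$ with
$$
\langle\Delta,h\rangle=\mathsf E\big\langle\widehat{\xi(\omega)},h\big\rangle\qquad\text{for all }h\in H, \tag{7}
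$$
and $\|\Delta\|_H\le B$. Call $\Delta$ a *defect*. Let $V\subseteq H$ be the set of defects arising from all choices of $\Omega,\mu,\mathsf E,\xi$.

The set $V$ is a linear space. Scalar multiples come from scaling $\xi$. For sums, use $\xi^1(\omega_1)+\xi^2(\omega_2)$ and the extension in (E2).

*Step 2: the common zero set.* Let $\Delta,\Delta'\in V$. The sets $\{\Delta+s\Delta'=0,\ \Delta'\ne0\}$ are disjoint for distinct real $s$, so one of them is $\hat m$-null. For that $s$,
$$
\{\Delta+s\Delta'=0\}=\{\Delta=0\}\cap\{\Delta'=0\}\quad\text{up to a null set}.
$$
Thus the zero sets of defects are closed under finite intersections, up to null sets.

Put $z=\inf_{\Delta\in V}\hat m\{\Delta=0\}$. Choose $\Delta_j\in V$ with $\hat m\{\Delta_j=0\}\to z$, and let $W=\bigcap_j\{\Delta_j=0\}$. For each $\Delta\in V$, the intersection property and countable additivity of $\hat m$ give
$$
\hat m(W\cap\{\Delta=0\})\ge z\ge\hat m(W).
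$$
So $\hat m(W)=z$, and every defect vanishes almost everywhere on $W$.

*Step 3: $z=0$.* Suppose $z>0$, and define
$$
L(y)=z^{-1}\int_W\hat y\,d\hat m .
$$
This functional is positive and has $L(\mathbf 1)=1$. It vanishes on $c_0$ because $|L(y)|\le m(|y|)/z$. So $L$ is a mean.

Let $\mu$ be a Borel probability on $\Omega=[0,1]^{\mathbb N}$, with coordinate means $b=(b_k)$. Take $\xi(\omega)=\omega-b$. For any extension $\mathsf E$ of $\mu$, with corresponding defect $\Delta$, equation (7) gives
$$
\mathsf EL-L(b)=z^{-1}\langle\Delta,1_W\rangle=0 .
$$
By (E1), $L$ is $\mu$-measurable and $\int L\,d\mu=L(b)$. Since $\mu$ was arbitrary, $L$ is a medial limit, contrary to assumption. Hence $z=0$.

*Step 4: two laws of large numbers.* Since $z=0$, there are a defect $\Delta$ and a number $c>0$ with
$$
\hat m\{|\Delta|<2c\}\le\eta/2 .
$$
Let $\Delta$ arise from $\Omega,\mu,\mathsf E,\xi,B$. On $\Omega^n$ define
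$$
A=\frac1n\sum_{i=1}^n\xi(\omega_i),\qquad Y_k=1\{|A_k|\le c\}.
$$
Let $Q$ be the law of the Borel map $Y=(Y_k)$ under $\mu^{\otimes n}$. Each $A_k$ has mean zero and variance at most $B^2/n$. By Chebyshev's inequality,
$$
Qx_k\ge1-\frac{B^2}{nc^2}\qquad\text{for all }k. \tag{8}
$$

Let $\mathsf E^n$ be the iterated extension of $\mu^{\otimes n}$ that integrates $\omega_n$ first and $\omega_1$ last. Put $u_i=\widehat{\xi(\omega_i)}-\Delta$, so that $\|u_i\|_H\le2B$. If $i<j$, then $\omega_j$ is integrated while $\omega_i$ is held fixed. Equation (7) with $h=u_i$ therefore gives $\mathsf E^n\langle u_i,u_j\rangle=0$. Consequently
$$
\mathsf E^n\|\hat A-\Delta\|_H^2=\frac1{n^2}\sum_{i=1}^n\mathsf E^n\|u_i\|_H^2\le\frac{4B^2}{n}. \tag{9}
$$

Fix a point of $\Omega^n$. The function $\hat Y$ takes values in $\{0,1\}$. The inequality $Y|A|\le c$ extends from $\mathbb N$ to $\beta\mathbb N$ by continuity. Hence $|\hat A-\Delta|\ge c$ on $\{\hat Y=1\}\cap\{|\Delta|\ge2c\}$, and so
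$$
m(Y)=\hat m\{\hat Y=1\}\le\frac\eta2+\frac{\|\hat A-\Delta\|_H^2}{c^2}.
$$
If $g\le m$ is bounded and Borel, this inequality and (9) give
$$
Qg=\mathsf E^ng(Y)\le\mathsf E^nm(Y)\le\frac\eta2+\frac{4B^2}{nc^2}. \tag{10}
$$
For $n\ge8B^2/(\eta c^2)$, inequalities (8) and (10) prove the lemma. ∎

**Proposition 8.** *If no medial limit exists, there is no nontrivial test of $\mathcal P_\varepsilon$ against $\mathcal Q_\varepsilon$.*

**Proof.** Let $\phi$ be a test, and take $a$ and $m$ from Lemma 6. For $0<\eta\le\varepsilon$, take $Q$ from Lemma 7. Then $Q\in\mathcal Q_\varepsilon$.

Choose a Borel set $F\subseteq\{\phi>a\}$ with $Q(F)=Q\{\phi>a\}$. Since $\varepsilon1_F\le m$ on $X_0$, we have $Q(F)\le\eta/\varepsilon$. Thus $Q\phi\le a+\eta/\varepsilon$. Letting $\eta\to0$ gives $\inf_{\mathcal Q_\varepsilon}Q\phi\le a$. ∎

## 4. Borel tests fail at every sample size

**Proof of Theorem 2(b).** View a point of $X_0^n$ as a binary array with $n$ rows and with columns indexed by $\mathbb N$.

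Let $\psi_k$ indicate that more than half the entries of column $k$ equal $1$. Put $\gamma=e^{-2n(1/2-\varepsilon)^2}$. By Hoeffding's inequality, $Q^{\otimes n}\psi_k\ge1-\gamma$ for all $Q\in\mathcal Q_\varepsilon$ and all $k$. Likewise $\limsup_kP^{\otimes n}\psi_k\le\gamma$ for all $P\in\mathcal P_\varepsilon$. Both bounds pass to mixtures, the second by Fatou's lemma. Hence $D\ge1-2\gamma$.

Now let $\phi$ be a Borel test on $X_0^n$. A Borel function on a Polish space has a continuous restriction to some dense $G_\delta$ set $G$ [9, Theorem 8.38]. Write $G=\bigcap_jG_j$, where the $G_j$ are decreasing, dense and open.

There are consecutive finite intervals $I_1,I_2,\dots$ partitioning $\mathbb N$, and $n$-row arrays $w_j$ with columns indexed by $I_j$, such that every array equal to $w_j$ on $I_j$ lies in $G_j$. To construct $w_j$, list the finitely many fillings of the earlier columns. For each filling in turn, lengthen the current nonempty word until that filling followed by the word determines a cylinder inside $G_j$. This is possible because $G_j$ is dense and open. It follows that an array that matches $w_j$ for infinitely many $j$ lies in $G$.

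Let $w_j^1,\dots,w_j^n$ be the rows of $w_j$. For $b\in\{0,1\}$, define a law on $\{0,1\}^{I_j}$ by
$$
\rho_j^b=(1-\varepsilon)\delta_{(b,\dots,b)}+\frac\varepsilon n\sum_{i=1}^n\delta_{w_j^i}.
$$
Then
$$
Q=\bigotimes_j\rho_j^1\in\mathcal Q_\varepsilon,\qquad
P_r=\bigotimes_{j\le r}\rho^1_j\otimes\bigotimes_{j>r}\rho_j^0\in\mathcal P_\varepsilon\quad(r\ge1).
$$

Let $Z$ and $Z'$ be independent arrays whose rows are i.i.d. from $Q$ and from $\bigotimes_j\rho^0_j$, respectively. Each array matches $w_j$ with probability at least $(\varepsilon/n)^n$, independently over $j$. By Borel–Cantelli, each matches infinitely often almost surely.

Let $Z^r$ agree with $Z$ on the first $r$ intervals and with $Z'$ afterwards. Then $Z^r\sim P_r^{\otimes n}$ and $Z^r\to Z$. Almost surely $Z$ and all the $Z^r$ lie in $G$, so $\phi(Z^r)\to\phi(Z)$. Thus $P_r^{\otimes n}\phi\to Q^{\otimes n}\phi$, and $\operatorname{gap}(\phi)\le0$. ∎

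## 5. Proofs of Theorems 1–3

Identify $X_0$ with the Cantor set in $[0,1]$.

**Lemma 9.** *Fix $\varepsilon\in(0,1/2)$.*

(a) *There are weakly closed convex hypotheses on $\mathbb R$, at total variation distance at least $1-3\varepsilon$, such that any nontrivial test for them restricts to a nontrivial test of $\mathcal P_\varepsilon$ against $\mathcal Q_\varepsilon$.*

(b) *There are weakly compact convex hypotheses on $X_0$ such that any test maximizing the gap, among all tests or among Borel tests, is nontrivial for $\mathcal P_\varepsilon$ against $\mathcal Q_\varepsilon$.*

**Proof.** (a) Embed the disjoint union $X_0\sqcup\mathbb N$ as a closed subset of $\mathbb R$. With $P\in\Pr(X_0)$ and $\nu\in\Pr(\mathbb N)$, define
$$
\mathcal P'=\big\{(1-\varepsilon)P+\varepsilon\nu:\ Px_k\le\varepsilon+\nu\{k,k+1,\dots\}\text{ for all }k\big\},
$$
$$
\mathcal Q'=\big\{(1-\varepsilon)Q+\varepsilon\nu:\ Q\in\mathcal Q_\varepsilon\big\}.
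$$
These sets are defined by closed affine constraints on the masses of clopen subsets of $X_0\sqcup\mathbb N$. So they are convex and weakly closed. The tails of each $\nu$ tend to zero. Hence the events $\{x\in X_0:x_k=1\}$ show that the distance is at least $(1-\varepsilon)(1-2\varepsilon)\ge1-3\varepsilon$.

Suppose $\phi$ has size $a$ and minimum power $b>a$. Put $\ell=\limsup_{j\in\mathbb N}\phi(j)$. Let $P\in\mathcal P_\varepsilon$ and $Q\in\mathcal Q_\varepsilon$. For all large $j$,
$$
(1-\varepsilon)P+\varepsilon\delta_j\in\mathcal P',\qquad(1-\varepsilon)Q+\varepsilon\delta_j\in\mathcal Q'.
$$
Therefore
$$
(1-\varepsilon)P\phi+\varepsilon\ell\le a<b\le(1-\varepsilon)Q\phi+\varepsilon\ell .
$$
So the restriction of $\phi$ to $X_0$ has gap at least $b-a$.

(b) Test $\mathcal P''=\{P:Px_k\le\varepsilon+1/k\text{ for all }k\}$ against $\mathcal Q_\varepsilon$. Both sets are compact and convex. The test $x_k$ has gap at least $1-2\varepsilon-1/k$. So a maximizer $\phi$ has gap at least $1-2\varepsilon=d_{TV}(P_0,Q_0)$, and hence
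$$
\sup_{\mathcal P''}P\phi\le Q_0\phi-(1-2\varepsilon)\le P_0\phi .
$$
Given $P\in\mathcal P_\varepsilon$, choose $n\ge1$ with $Px_k\le\varepsilon$ for $k>n$. Then $(1-1/n)P_0+P/n\in\mathcal P''$, so the display gives $P\phi\le P_0\phi$. Since $P_0\in\mathcal P''$, the test $\phi$ has gap at least $1-2\varepsilon$ for $\mathcal P_\varepsilon$ against $\mathcal Q_\varepsilon$. ∎

**Proof of Theorem 1.** Statement 1 implies statement 2 by (3) with $t=1$.

Statement 2 implies statements 4 and 5 directly. It also implies statement 3, because a weakly closed convex hypothesis contains all its mixtures, by Hahn–Banach separation and (1).

Each of statements 3 and 4 implies statement 5, by Lemma 9. Statement 5 implies statement 1, by Proposition 8. Independence follows from the results of [15] and [12] quoted in Section 1.3. ∎

**Proof of Theorem 2.** Part (a) is (3) with $t=1$ in case (D). If the dominated hypothesis is the null, exchange the hypotheses and replace $\phi$ by $1-\phi$. Part (b) was proved in Section 4. Parts (c) and (d) follow from Lemma 9 and part (b) with $n=1$. ∎

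**Proof of Theorem 3.** Part (a) is case (D) of Proposition 5 with $\mathcal Q=\{Q\}$. By (1), non-Borel tests do no better.

For (b), the set $\mathcal C$ is compact and convex. The minimax theorem gives
$$
\sup_{\phi\in C(\bar X,[0,1])}\Big(Q\phi-\sup_{\mathcal P}P\phi\Big)=\min_{M\in\mathcal C}d_{TV}(Q,M).
$$
Conversely, let $\phi$ be $Q$-a.s. continuous on $X$. For $y\in\bar X$ put $\psi(y)=\sup_O\inf_{O\cap X}\phi$, where $O$ ranges over the open neighbourhoods of $y$. Then $\psi$ is a lower semicontinuous test on $\bar X$. It satisfies $\psi\le\phi$ on $X$, with equality at continuity points of $\phi$.

By the portmanteau theorem, $M\psi\le\sup_{\mathcal P}P\phi$ for every $M\in\mathcal C$. Hence
$$
Q\phi-\sup_{\mathcal P}P\phi\le Q\psi-M\psi\le d_{TV}(Q,M).
$$
This proves the formula. The minimum is zero exactly when $Q\in\mathcal C$. Since $\Pr(X)$ is a topological subspace of $\Pr(\bar X)$, this means that $Q$ is a weak limit in $\Pr(X)$ of elements of $\operatorname{co}\mathcal P$. ∎

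## 6. Bounded confidence sets

**Proof of Theorem 4.** Each $\mathcal M_k$ is nonempty and is analytic or dominated. By (4),
$$
b_k:=\inf_{M\in\operatorname{mix}\mathcal M_k}\beta_\alpha(M,\lambda)
$$
is the largest power against $\lambda$ of a level-$\alpha$ test of $\mathcal M_k$. Let $\phi_k$ be a Borel test attaining it. The sets $\mathcal M_k$ decrease, so $b_k$ increases to a limit $b$.

*Upper bound.* Let $C$ have level $1-\alpha$. If $P\in\mathcal M_k$ and $R\le k$, then $C$ misses $\tau(P)$. So the test that rejects when $R\le k$ has level $\alpha$ on $\mathcal M_k$. Under $\lambda$, the event $\{R\le k\}$ therefore has probability at most $b_k$. Letting $k\to\infty$ shows that $C$ is bounded with probability at most $b$.

*Attainment.* By Mazur's lemma, choose $k_1<k_2<\cdots$ and $g_j\in\operatorname{co}\{\phi_j,\dots,\phi_{k_j}\}$ such that $g_j$ converges $\lambda$-a.e. Then $\lambda g_j\to b$, and $g_j$ has level $\alpha$ on $\mathcal M_{k_j}$. The tests $\psi_j=\inf_{i\ge j}g_i$ increase at every point, and $\lambda\psi_j\to b$. Define
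$$
J=\min\{j:U<\psi_j(Z)\},\qquad C=[-k_J,k_J],
$$
with $C=\mathbb R$ if there is no such $j$. Under $\lambda$, this set is bounded with probability $b$.

If $|\tau(P)|\le k_1$, then $C$ always covers $\tau(P)$. Otherwise $k_j<|\tau(P)|\le k_{j+1}$ for some $j$. In that case $C$ misses $\tau(P)$ exactly when $J\le j$. This event has probability $P\psi_j\le Pg_j\le\alpha$. So $C$ has level $1-\alpha$.

*The threshold.* It remains to show that $b=1$ if and only if $\kappa(\lambda)\le\alpha$. Put
$$r_{k,t}=\sup_{M\in\operatorname{mix}\mathcal M_k}\|M\wedge t\lambda\|.$$
This is nonincreasing in $k$ and nondecreasing in $t$, so the limits defining $\kappa(\lambda)$ exist.

Inserting $\phi_k$ into (3) gives $r_{k,t}\le\alpha+t(1-b_k)$. Thus $b=1$ implies $\kappa(\lambda)\le\alpha$.

Conversely, suppose $\kappa(\lambda)\le\alpha$. For $t\ge2$, choose $k$ with $r_{k,t}\le\alpha+1/t$. By (3), there is a test with size at most $\alpha+1/t$ on $\mathcal M_k$ and power at least $1-2/t$ against $\lambda$. Multiplying it by $\alpha/(\alpha+1/t)$ gives a level-$\alpha$ test. Hence
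$$
b\ge\frac{\alpha}{\alpha+1/t}\Big(1-\frac2t\Big).
$$
Letting $t\to\infty$ gives $b=1$. ∎

**Example 1: impossibility without a limit point.** On $X=\mathbb N$, consider
$$
P_{j,l}=(1-1/j)\delta_j+(1/j)\delta_l,\qquad\tau(P_{j,l})=l\qquad(2\le j<l).
$$
Let $\lambda$ have support $\{2,3,\dots\}$. For fixed $j$ and $t\ge1/\lambda\{j\}$, we have $r_{k,t}\ge1-1/j$ for every $k$. Thus $\kappa(\lambda)=1$, and type B impossibility holds.

However, no sequence $M_k\in\operatorname{mix}\mathcal M_k$ has a weakly convergent subsequence. Each $M_k$ satisfies $M_k\{1\}=0$ and
$$
\sum_{2\le j\le k}\frac{M_k\{j\}}{1-1/j}\le1 .
$$
A weak limit $P^*$ would be a probability on $\{2,3,\dots\}$ with $\sum_jP^*\{j\}/(1-1/j)\le1$, which is impossible. So the limit-point conditions of [3, 5, 7] are not necessary.

**Example 2: an intermediate threshold.** Fix $q\in(0,1)$. Let $P_\theta=q\delta_0+(1-q)\mathcal N(\theta,1)$ for $\theta\in\mathbb R$, with $\tau(P_\theta)=\theta$ and $\lambda=q\delta_0+(1-q)\mathcal N(0,1)$.

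For $t\ge1$, the atom contributes $q$ to $\|M\wedge t\lambda\|$. Splitting the line at $\pm k/2$ shows that the continuous contribution tends to zero as $k\to\infty$, uniformly over $M\in\operatorname{mix}\mathcal M_k$. So $\kappa(\lambda)=q$. An almost surely bounded 95% confidence set therefore exists exactly when $q\le0.05$.

## 7. Scope

The finitely additive formula of [13] applies to arbitrary sets of laws. A formula with ordinary priors needs some regularity, such as analyticity. For example, test the point masses on a Bernstein subset of $[0,1]$ against Lebesgue measure. All null mixtures are discrete, so $D=1$. But the Bernstein set has full outer measure, so no test is nontrivial.

Two questions are not settled here. In the absence of medial limits, can analytic hypotheses with $D$ exactly equal to $1$ have no nontrivial test? And does Proposition 8 extend to i.i.d. samples of every size, as its Borel counterpart does?
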